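\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Eventual periodicity in the quarter plane]{Eventual periodicity in the quarter plane: \\ Asymptotics for the mKdV equation with large non-decaying boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We study the defocusing mKdV equation in the quarter plane when the boundary data do not decay. If $u(0,t)$ is an arbitrary smooth nonzero periodic function and $u_x(0,t)=0$, we prove that there is a unique time-periodic solution, that it radiates to infinity, and that every solution converges to it exponentially fast in a sector $0\le x\le\delta t$. In particular, the unknown boundary value is asymptotically periodic. No smallness, damping, or non-resonance is assumed. Convergence holds more generally for bounded data with $|u_x(0,t)|\le u(0,t)^2$. The proof rests on a contraction principle for Weyl functions.
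\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Riemann-Hilbert (RH) approach to an integrable equation on the half-line takes as input more boundary values than a well-posed problem allows one to prescribe. Asymptotic formulas derived from it are therefore conditional on the behavior of the missing values. The most prominent instance is periodic forcing. Wave tank experiments \cite{BPS,BL} suggest that a periodic wavemaker quickly makes the motion periodic at each fixed point, so that the missing values should be asymptotically periodic. This property is called {\it eventual periodicity}. It is hard to establish without damping, because convergence can only be caused by the escape of waves to infinity, while the emitted wave train never becomes small.

In this paper we prove eventual periodicity, for data of arbitrary size, for the mKdV equation
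\begin{align}\label{mkdv}
u_t+6u^2u_x-u_{xxx}=0,\qquad x\ge0,
\end{align}
with the two boundary conditions
\begin{align}\label{bc}
u(0,t)=g_0(t),\qquad u_x(0,t)=g_1(t).
\end{align}
The third boundary value $g_2(t)=u_{xx}(0,t)$ is unknown. Lenells \cite{L} found the asymptotics of (\ref{mkdv}) under the hypothesis that $g_0,g_1,g_2$ all decay. He left three problems open: to find formulas involving only the prescribed data, to show that $g_2$ inherits decay from the data, and to treat data that do not decay, especially periodic data. Our subject is the last of these.

Our hypothesis on the data concerns the function
\begin{align}\label{qdef}
q(t)=g_0(t)^2-|g_1(t)|,
\end{align}
which is the smaller of the boundary values of the two Miura transforms $u^2\pm u_x$. Suppose that the data are periodic, $q\ge0$, and $q\not\equiv0$. This includes every nonzero periodic $g_0$ when $g_1=0$. We show that there is a time-periodic solution $U$, determined by $g_0$ and $g_1$ alone, such that every solution satisfies
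\begin{align}\label{introformula}
u(x,t)=U(x,t)+O(e^{-\gamma t}),\qquad g_2(t)=U_{xx}(0,t)+O(e^{-\gamma t}),\qquad 0\le x\le\delta t.
\end{align}
The constants $\gamma,\delta>0$ and the error terms do not depend on the initial data. The sector in (\ref{introformula}) contains, for large $t$, the self-similar sector of \cite{L} and part of the similarity sector. The proof has five steps:
\begin{enumerate}[1.]
\item Show that a nonlinear distance between the Weyl functions of two solutions decays.
\item Deduce that the two values of $g_2$ approach each other.
\item Extend the decay to a line parallel to the spectrum.
\item Return to the solutions by inverse spectral theory.
\item Construct $U$ as a limit of solutions started in the distant past.
\end{enumerate}

Eventual periodicity is well understood for linear equations \cite{BW,FW,MMH}. For the KdV equation with an added damping term and small data, it was proved in \cite{BSZ}. For undamped integrable equations it has been verified to finite order in perturbation theory; see \cite{LF} for NLS, \cite{BL} for KdV, and \cite{HF} for mKdV with one boundary condition. The RH analyses of the NLS equation in \cite{BIK,BKS} assume that the Neumann value is asymptotically periodic, and the review \cite{AK26} describes the justification of this assumption as open. Unconditional results for large {\it decaying} data have been obtained for the defocusing NLS equation in \cite{AK15,ACK}. Periodic responses of a driven lattice were constructed in \cite{DKV}. We know of no earlier proof of eventual periodicity for (\ref{mkdv})-(\ref{bc}), even for small data.

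Several of our tools are classical. The evolution of Weyl functions under integrable flows is studied in \cite{S,LY}. The a priori bounds are an instance of Kato's smoothing effect \cite{K}. The integral of $-\log(1-|f|^2)$ for a single reflection coefficient $f$ appears in the nonlinear Plancherel identity used for layer stripping \cite{SWG}. The new ingredient is a quantity built from {\it two} Weyl functions that is monotone when integrated over a suitable contour away from the spectrum.

\subsection{Main results}
There are three main theorems.
\begin{itemize}
\item[$(i)$] Theorem \ref{contractionth} is a {\it contraction theorem}. It is a differential inequality for two solutions with the same boundary data, from which the unknown values $g_2$ have disappeared.
\item[$(ii)$] Theorem \ref{mainth1} gives {\it asymptotics for bounded data}, which need not be recurrent in any sense. If $q\ge0$, there is exactly one solution defined for all $t\in\R$, and it attracts all others. The convergence is exponential in a sector if $q$ is positive on average, and a small negative part of $q$ is then allowed.
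\item[$(iii)$] Theorem \ref{mainth2} gives {\it eventual periodicity}, and shows for $g_1=0$ that the limit does not decay as $x\to\infty$. Corollary \ref{apcor} covers almost periodic, asymptotically periodic, and decaying data.
\end{itemize}

\subsection{Effect of the nonlinearity}
The exponential rate in (\ref{introformula}) fails for the linear equation $u_t=u_{xxx}$. Indeed, the difference $v$ of two rapidly decaying linear solutions with the same boundary data satisfies
$$\int_0^\infty e^{-8\kappa^3t}v_{xx}(0,t)\,dt=\int_0^\infty e^{-2\kappa x}v(x,0)\,dx,\qquad\kappa>0.$$
If $v_{xx}(0,t)$ decays exponentially, the left-hand side is analytic in $\kappa^3$ near $0$, which forces $\int xv(x,0)dx=0$. The obstruction comes from long waves, whose group velocity vanishes. In the nonlinear equation, one may think of these waves as being swept away by the velocity field $6u^2$ of the emitted wave train.

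\subsection{Organisation of the paper}
Section \ref{solsec} gives bounds valid for all solutions, and Section \ref{weylsec} collects properties of the Weyl function. The contraction theorem is proved in Section \ref{contractionsec}. It is applied to bounded data in Section \ref{boundedsec} and to periodic data in Section \ref{periodicsec}. Solutions are constructed in the appendix.

\subsection{Open problems}
Our results leave the following questions unanswered.
\begin{enumerate}[1.]
\item We do not treat data for which $q$ has a large negative part, and we do not know whether eventual periodicity can fail for such data.
\item Beyond the sector $x\le\delta t$ we expect modulated wave trains. Since (\ref{introformula}) supplies the hypothesis on $g_2$ that an RH analysis requires, this region may be accessible by nonlinear steepest descent.
\item The solution $U$ is characterized by uniqueness and not by a formula. It would be interesting to describe its behavior as $x\to\infty$ in terms of finite- or infinite-gap solutions.
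\end{enumerate}

\section{Quarter plane solutions}\label{solsec}
Throughout, $g_0$ and $g_1$ are real smooth functions on $\R$, bounded together with each of their derivatives, and $M\ge1$ is a bound for $|g_0|,|g_1|,|g_0'|,|g_1'|$. A {\it solution} on an open time interval $I$ is a real function $u\in C^\infty([0,\infty)\times I)$ satisfying (\ref{mkdv}) and (\ref{bc}). We speak of a {\it quarter plane solution} if $I=(0,\infty)$ and of an {\it entire solution} if $I=\R$. Nothing is assumed as $t\to0$ or as $x\to\infty$. Constants $C$ may depend on the suprema of finitely many derivatives of the data, but never on the solution.

Let $H^\infty=\bigcap_sH^s(0,\infty)$. Given $u_0\in H^\infty$, let $u^{[n]}\in H^\infty$ be the value of $\partial_t^nu$ at $t=0$ computed formally from (\ref{mkdv}). We call $u_0$ {\it compatible} if $u^{[n]}(0)=g_0^{(n)}(0)$ and $u^{[n]}_x(0)=g_1^{(n)}(0)$ for all $n\ge0$. The following theorem is proved in the appendix.

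\begin{theorem}\label{existenceth}
For every real compatible $u_0\in H^\infty$, there is a unique solution $u\in C^\infty([0,\infty);H^\infty)$ with $u(x,0)=u_0(x)$.
\end{theorem}

For $L\ge1$, we define
$$H=u_{xx}^2+10u^2u_x^2+2u^6,\qquad E_L(u)=\frac1L\int_0^\infty e^{-x/L}(1+u_x^2+H)\,dx.$$
Interpolation on unit intervals shows that $E_L(u)\le C+\frac CL\int_0^\infty e^{-x/L}H\,dx$ and that $u(x)^2\le Ce^xE_1(u)$.

\begin{theorem}[Universal bounds]\label{boundsth}
Every quarter plane solution has the following properties:
\begin{enumerate}[$(a)$]
\item $E_1(u(\cdot,t))\le C(1+t^{-3})$ for $t>0$, where $C$ depends only on $M$.
\item For all $R,\tau>0$, each derivative of $u$ is bounded on $[0,R]\times[\tau,\infty)$ by a constant independent of $u$.
\item $E_L(u(\cdot,t))\le C$ for $1\le L\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $u_j=\partial_x^ju$ for $j\ge1$. Direct differentiation gives $H_t+J_x=0$, where
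\begin{align*}
J={}&u_3^2-2u_2u_4-20u^2u_1u_3+16u^2u_2^2+20uu_1^2u_2\\
&+u_1^4-12u^5u_2+90u^4u_1^2+9u^8.
\end{align*}
The flux is positive up to a derivative: $J=D-S_x$ with
\begin{align*}
D&=3(u_3-5u^2u_1)^2+6u^2u_2^2+u_1^4+75u^4u_1^2+9u^8,\\
S&=(u_2^2)_x-10u^2u_1u_2+12u^5u_1.
\end{align*}
In particular,
\begin{align}\label{Dbounds}
|u|\le D^{1/8},\qquad|u_1|\le D^{1/4},\qquad|uu_2|+|u_3|\le CD^{1/2}.
\end{align}
At $x=0$, the equation gives $u_3=g_0'+6g_0^2g_1$ and $u_4=g_1'+6g_0^2g_2+12g_0g_1^2$. Hence
\begin{align}\label{fluxbound}
|J|+|S|\le C(1+g_2^2)\qquad\text{at }x=0.
\end{align}

Let $N\ge64$, $\eta=\max(0,1-\frac{x}{NL})$, and $\rho=\eta^N$. Put
$$Y=\frac1L\int_0^\infty\rho H\,dx,\qquad X=1+\frac1L\int_0^\infty\eta^{N-1}D\,dx.$$
We have $\rho'=-L^{-1}\eta^{N-1}$ and $|\rho^{(i)}|\le L^{-i}\eta^{N-i}$. By H\"older's inequality,
\begin{align}\label{holder}
\frac1L\int_0^\infty\eta^{N-i}D^{\vartheta}\,dx\le2X^\vartheta,\qquad0\le i\le5,\quad0<\vartheta\le\tfrac78,
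\end{align}
because the conjugate factor is a power of at most $L^{-1}\int\eta^{N-33}dx\le2$. Integration by parts yields
$$LY'+X-1=\int_0^\infty\rho''S\,dx+(J+\rho'S)|_{x=0}.$$
The last two terms of $S$ are $O(D^{7/8})$ by (\ref{Dbounds}). In the first term of $S$, and in the term $u_2^2$ of $H$, we substitute $u_2^2=\frac12(u_1^2)_{xx}-u_1u_3$ and move the outer derivatives onto $\rho$. Using (\ref{Dbounds})-(\ref{holder}), we obtain
\begin{align}\label{YX}
LY'+X\le CX^{7/8}+C(1+g_2^2),\qquad Y\le CX^{3/4}+C|g_2|,
\end{align}
where $C$ depends only on $M$.

Let $L=1$. In $L^2(0,1)$ we have $\|u_1\|\le CX^{1/4}$ and $\|u_3\|\le CX^{1/2}$, so interpolation gives $g_2^2\le CX^{7/8}$. Therefore
\begin{align}\label{YX1}
Y'+\tfrac12X\le C,\qquad Y\le CX^{3/4},\qquad g_2^2\le CX.
\end{align}
Thus $Y'\le C-C^{-1}Y^{4/3}$, which implies $Y\le C(1+t^{-3})$ whatever the behavior at $t=0$. Since $\rho$ increases to $e^{-x/L}$ as $N\to\infty$, this proves $(a)$.

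We turn to $(b)$. Fix $R\ge1$, $t_0\ge\tau$, and $j=3l-1$ with $l\ge1$. By $(a)$, $|u|\le C$ on $[0,R+1]\times[\tau/2,\infty)$. For $0\le s\le1$, let
$$I_s=[0,R+s],\qquad T_s=\big[t_0-\tfrac{(1+s)\tau}{4},t_0\big],\qquad\Phi(s)=\int_{T_s}\|u\|^2_{H^{j+1}(I_s)}dt.$$
Given $s<s'$, let $\varrho=e^{-x}\chi_1(x)\chi_2(t)$. Here the cutoffs $\chi_i\ge0$ equal $1$ on $I_s$ and $T_s$ respectively, $\chi_1$ is nonincreasing and vanishes beyond $I_{s'}$, and $\chi_2$ vanishes at the left endpoint of $T_{s'}$. The function $V=u_j$ satisfies
\begin{align}\label{Videntity}
\frac{d}{dt}\int\varrho V^2-3\int\varrho_xV_x^2=\int(\varrho_t-\varrho_{xxx})V^2-4\int\varrho V\partial_x^{j+1}(u^3)+\mathcal{B},
\end{align}
where $|\mathcal{B}|\le C(V^2+V_x^2+V_{xx}^2)|_{x=0}$.

Let $n=1+\|u\|_{H^{j+1}(I_{s'})}$. Since $u$ is bounded, the Gagliardo-Nirenberg inequality shows that a monomial in $u,u_1,u_2,\dots$ with $i\le j+1$ derivatives in total has $L^2(I_{s'})$ norm $O(n^{i/(j+1)})$. If $i\le j$, its value at $x=0$ is therefore $O(n^{1-1/(2j+2)})$. Repeated use of (\ref{mkdv}) gives $V_x=\partial_t^lu+P$, where the monomials of $P$ have at most $j-1$ derivatives. So at $x=0$ we have $V_x=g_0^{(l)}+P$ and $V_{xx}=g_1^{(l)}+P_x$. It follows that the right-hand side of (\ref{Videntity}) is at most $C(s'-s)^{-3}n^{2-1/(j+1)}$. Integrating in time and using Young's inequality, we find
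$$\sup_{T_s}\|V\|^2_{L^2(I_s)}+\Phi(s)\le\tfrac12\Phi(s')+C(s'-s)^{-6(j+1)}.$$
A bounded nonnegative function that satisfies $\Phi(s)\le\frac12\Phi(s')+C(s'-s)^{-p}$ for all $s<s'$ obeys $\Phi(s)\le C_pC(1-s)^{-p}$ \cite[Ch.~V, Lemma 3.1]{G}. Hence $\|u(\cdot,t_0)\|_{H^j(0,R)}\le C$. As $l$ is arbitrary and time derivatives are given by the equation, $(b)$ follows.

Finally, $(b)$ shows that $|g_2|\le C$ for $t\ge\frac12$. For these $t$ and any $L\ge1$, (\ref{YX}) gives $LY'\le C-C^{-1}Y^{4/3}$. Thus $Y\le C(1+L^3(t-\frac12)^{-3})$, which proves $(c)$.
\end{proof}

\section{The Weyl function}\label{weylsec}
This section describes how the Weyl function of a solution evolves, and how stably it determines the solution. Let $u\in C^\infty([0,\infty))$ be real with $E_1(u)\le E$. In terms of $\kappa=-ik$, the $x$-part of the Lax pair in \cite{L} reads
\begin{align}\label{dirac}
\psi_1'=-\kappa\psi_1+u\psi_2,\qquad\psi_2'=\kappa\psi_2+u\psi_1,\qquad\re\kappa>0.
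\end{align}
We use the fact that Dirac systems are always in the limit point case at infinity \cite[Section 2]{CG}. Thus (\ref{dirac}) has a nonzero solution $\psi\in L^2(0,\infty)$, unique up to a factor. The {\it Weyl function} $f(\kappa,x)=\psi_2(x)/\psi_1(x)$ is analytic in $\kappa$, and it is the limit as $L\to\infty$ of the corresponding quotients for the solutions with $\psi_2(L)=0$. The identity
\begin{align}\label{green}
|\psi_1(x)|^2-|\psi_2(x)|^2=2\re\kappa\int_x^\infty|\psi|^2dy
\end{align}
shows that $|f|<1$. We may therefore define $\theta=\operatorname{artanh}f$ with $|\im\theta|<\frac\pi4$. Then $\theta(\bar\kappa,x)=\overline{\theta(\kappa,x)}$ and
\begin{align}\label{xriccati}
f_x=2\kappa f+u(1-f^2),\qquad\theta_x=\mathsf{X}(\theta):=u+\kappa\sinh2\theta.
\end{align}
When the argument $x$ is omitted, it is understood to be $0$.

\begin{lemma}\label{sectorlemma}
We have $|\im\theta(\kappa)|\le\frac12|\arg\kappa|$. Moreover, $\theta$ is bounded on compact subsets of $\{\re\kappa>0\}$ by constants depending only on $E$ and the subset, and
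\begin{align}\label{harnack}
e^{2|\re\theta(\kappa)|}\le C_E\max(|\kappa|,|\kappa|^{-1}),\qquad|\arg\kappa|\le\tfrac\pi4.
\end{align}
\end{lemma}

\begin{proof}
The function $p=e^{2\theta}$ maps the right half-plane into itself and preserves the positive axis. By the Schwarz-Pick lemma, it does not increase the hyperbolic distance to that axis. This gives the classical inequality $|\arg p|\le|\arg\kappa|$ of Brune \cite{B}.

For real $\kappa$, let $\theta_L$ solve $\theta_x=\mathsf{X}(\theta)$ with $\theta_L(L)=0$. Since $\sinh(2\theta)/\theta\ge2$ for real $\theta$,
\begin{align}\label{thetaL}
|\theta_L(0)|\le\int_0^\infty e^{-2\kappa y}|u|\,dy\le C_E,\qquad\kappa\ge1.
\end{align}
So $|\theta(1)|\le C_E$. The hyperbolic metric $|d\zeta|/\re\zeta$ dominates $|d\log\zeta|$. Hence $2|\theta(\kappa)-\theta(1)|$ is at most the hyperbolic distance from $\kappa$ to $1$, which is at most $|\log|\kappa||+1$ when $|\arg\kappa|\le\frac\pi4$.
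\end{proof}

\begin{lemma}\label{largelemma}
For $\re\kappa\ge1$,
\begin{align}\label{Kdef}
&|\kappa f(\kappa,x)|\le K(x):=|u(x)|+\bigg(\int_x^\infty e^{-2(y-x)}(u_y^2+u^4)\,dy\bigg)^{1/2},\\
\label{fexpansion}
&\bigg|f(\kappa)+\frac{u(0)}{2\kappa}+\frac{u_x(0)}{4\kappa^2}\bigg|\le\frac{C_E}{|\kappa|^2\sqrt{\re\kappa}}.
\end{align}
\end{lemma}

\begin{proof}
Normalize $\psi_1(0)=1$, so that $\|\psi\|_{L^2}^2\le(2\re\kappa)^{-1}$ by (\ref{green}). The system (\ref{dirac}) implies
\begin{align*}
\Big[e^{-\kappa x}\Big(\psi_2+\frac{u\psi_1}{2\kappa}\Big)\Big]_x&=\frac{e^{-\kappa x}}{2\kappa}(u_x\psi_1+u^2\psi_2),\\
\Big[e^{-\kappa x}\Big(\psi_2+\frac{u\psi_1}{2\kappa}+\frac{u_x\psi_1}{4\kappa^2}\Big)\Big]_x&=\frac{e^{-\kappa x}}{4\kappa^2}(u_{xx}\psi_1+uu_x\psi_2+2\kappa fu^2\psi_1).
\end{align*}
Integrating the first identity over $(0,\infty)$ and applying the Cauchy-Schwarz inequality gives (\ref{Kdef}) at $x=0$. The general case follows by translation. Since $K(x)^2\le CEe^x$, the function $e^{-x}(|u_{xx}|+|uu_x|+Ku^2)$ has $L^2$ norm at most $C_E$. The second identity then gives (\ref{fexpansion}) in the same way. There are no contributions from infinity, because both square brackets are integrable with integrable derivatives.
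\end{proof}

\begin{lemma}\label{timelemma}
Let $u$ be a quarter plane solution, and let $\theta(\kappa,t)$ be associated with $u(\cdot,t)$ at $x=0$. Then $\theta$ is $C^1$ in $t$ and $\theta_t=\mathsf{T}(\theta)|_{x=0}$, where
$$\mathsf{T}(\theta)=u_{xx}-2u^3+4\kappa^2u+2\kappa(2\kappa^2-u^2)\sinh2\theta+2\kappa u_x\cosh2\theta.$$
\end{lemma}

\begin{proof}
Regarding $x,t,\theta$ as independent variables, one computes
$$\mathsf{X}_t+\mathsf{X}_\theta\mathsf{T}-\mathsf{T}_x-\mathsf{T}_\theta\mathsf{X}=u_t+6u^2u_x-u_{xxx}=0.$$
Let $\kappa\ge1$, and let $\theta_L(x,t)$ be as in the proof of Lemma \ref{sectorlemma}. The defect $\Delta=\partial_t\theta_L-\mathsf{T}(\theta_L)$ then satisfies $\Delta_x=2\kappa\cosh(2\theta_L)\Delta$. At $x=L$ it equals $-\mathsf{T}(0)$. Hence
$$|\Delta(0,t)|\le C_\kappa e^{-2L}(1+u_x^2+H)(L,t).$$
By Theorem \ref{boundsth}$(a)$, the right-hand side is integrable over $(L,t)\in(0,\infty)\times[t_1,t_2]$ whenever $0<t_1<t_2$. So $\int_{t_1}^{t_2}|\Delta(0,t)|dt\to0$ along a sequence $L\to\infty$. By (\ref{thetaL}) and dominated convergence,
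$$\theta(\kappa,t_2)-\theta(\kappa,t_1)=\int_{t_1}^{t_2}\mathsf{T}(\theta)|_{x=0}\,dt.$$
Both sides are analytic in $\kappa$ by Lemma \ref{sectorlemma}, so the identity holds for all $\re\kappa>0$.
\end{proof}

The last lemma is a layer stripping estimate in the spirit of \cite{SWG}; see \cite{BG} for related stability results. What matters for us is that the exponent is linear in $L$.

\begin{lemma}\label{stabilitylemma}
Let $u$ and $\tilde u$ have Weyl functions $f$ and $\tilde f$. If $L\ge1$ and $E_L(u),E_L(\tilde u)\le E$, then
$$\int_0^L(u-\tilde u)^2dx\le e^{CEL}\int_\R|f(1+ik)-\tilde f(1+ik)|^2dk,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $v=u-\tilde u$, $d=f-\tilde f$, and $\mathcal{N}(x)=\int_\R|d(1+ik,x)|^2dk$. By (\ref{xriccati}), on the line $\kappa=1+ik$,
$$\partial_x|d|^2=\big(4-2u\re(f+\tilde f)\big)|d|^2+2v\re d-2v\re(\tilde f^2\bar d).$$
Applying (\ref{fexpansion}) to translates of $u$ and $\tilde u$, we get $d=-\frac{v}{2\kappa}+O(|\kappa|^{-2})$ for $\re\kappa\ge1$, locally uniformly in $x$. All terms above are therefore $O((1+k^2)^{-1})$, and Cauchy's theorem gives $\int\re d\,dk=-\frac\pi2v$. By (\ref{Kdef}),
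$$\int_\R|\tilde f|^4dk\le\int_\R\min(1,\tilde K/|k|)^4dk\le3\tilde K.$$
Consequently
$$\mathcal{N}'+(\pi-1)v^2\le(4+4|u|+3\tilde K)\mathcal{N}.$$
Now $\int_0^L\tilde K^2dx\le C\int_0^\infty e^{-y/L}(\tilde u^2+\tilde u_y^2+\tilde u^4)dy\le CEL$, and likewise $\int_0^Lu^2dx\le CEL$. Since $E\ge1$, Gronwall's inequality completes the proof.
\end{proof}

\section{A contraction theorem}\label{contractionsec}
In this section we compare two quarter plane solutions $u$ and $\tilde u$ with the same boundary data. All Weyl functions are evaluated at $x=0$. We put $z=\kappa^2$ and
$$h=g_2-\tilde g_2,\qquad\phi=\theta-\tilde\theta,\qquad\Theta=\theta+\tilde\theta,\qquad w=\tanh\frac\phi2.$$
By Lemma \ref{sectorlemma}, $|\im\phi|$ and $|\im\Theta|$ are at most $|\arg\kappa|$. In particular $|w|<1$ for $\re\kappa>0$. Regarding $w$ as a function of $z$, we define
$$\ell=-\log(1-|w|^2),\qquad\cL_c(t)=\int_\R\ell(c+iy,t)\,dy,\qquad0<c\le1.$$
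We write $a^\pm=\max(\pm a,0)$, and recall that $q$ is defined in (\ref{qdef}).

\begin{theorem}[Contraction]\label{contractionth}
There are constants $C_1\ge c_1>0$, depending only on $M$, such that the following hold for $t\ge1$ and $0<c\le1$:
\begin{align}\label{ellbound}
&\ell(z,t)\le C_1|z|^{-1/2}(1+|z|)^{-2},\qquad\re z>0,\\
\label{pointwise}
&|w(z,t)|^2\le\cL_c(t),\qquad\re z\ge2.
\end{align}
Moreover, $\cL_c$ is continuous, and its upper right derivative satisfies
\begin{align}\label{contraction}
\cL_c'\le\Big(C_1(2c-q)^+-8\sqrt c\,(q-2c)^+\Big)\cL_c-c_1\int_\R\min(1,y^2)\,\ell(c+iy,t)\,dy.
\end{align}
\end{theorem}

\begin{proof}
All constants in this proof depend only on $M$, by Theorem \ref{boundsth}$(a)$.

\step{Step 1: Derive an equation for $w$.}
Define
$$A=\kappa e^\Theta,\qquad B=\kappa e^{-\Theta},\qquad\sigma=A+B.$$
We subtract the two equations given by Lemma \ref{timelemma}. Since
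$$\sinh2\theta-\sinh2\tilde\theta=2\cosh\Theta\sinh\phi,\qquad\cosh2\theta-\cosh2\tilde\theta=2\sinh\Theta\sinh\phi,$$
this gives
\begin{align}\label{phieq}
\phi_t=G\sinh\phi+h,\qquad G=2(2z-g_0^2+g_1)A+2(2z-g_0^2-g_1)B.
\end{align}
As $\sinh\phi=2w/(1-w^2)$, it follows that
\begin{align}\label{weq}
w_t=Gw+\frac h2(1-w^2),\qquad\ell_t=\frac{2|w|^2\re G}{1-|w|^2}+h\re w.
\end{align}

\step{Step 2: Estimate $w$ and $\sigma$.}
Let $\re z>0$, that is, $|\arg\kappa|<\frac\pi4$. Then
$$\frac{1}{1-|w|^2}=\frac{\cosh(\re\phi)+\cos(\im\phi)}{2\cos(\im\phi)}\le\sqrt2\cosh(\re\phi),\qquad|\sigma|\le2|\kappa|\cosh(\re\Theta).$$
Multiplying these bounds, and using (\ref{harnack}) for bounded $\kappa$ and (\ref{Kdef}) for large $\kappa$, we get
\begin{align}\label{sigmabound}
\frac{|\sigma|}{1-|w|^2}\le\sqrt2\,|\kappa|\big(\cosh(2\re\theta)+\cosh(2\re\tilde\theta)\big)\le C(1+|z|)^{1/2}.
\end{align}
For bounded $z$, (\ref{harnack}) also gives $\ell\le C(1+|\log|z||)$. Because $u$ and $\tilde u$ share the values $g_0$ and $g_1$, (\ref{fexpansion}) shows that
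\begin{align}\label{wdecay}
w=O(|z|^{-5/4}),\qquad z\to\infty,\quad\re z>0.
\end{align}
This proves (\ref{ellbound}) and, by dominated convergence, the continuity of $\cL_c$. Cauchy's formula on the line $\re z=c$ and the inequality $|w|^2\le\ell$ give (\ref{pointwise}).

\step{Step 3: Eliminate the unknown boundary values.}
By (\ref{wdecay}), $w$ is integrable on the line $\re z=c$, and we can close the contour to the right. Hence
\begin{align}\label{cancel}
\int_\R w(c+iy,t)\,dy=0.
\end{align}
So the term $h\re w$ in (\ref{weq}) contributes nothing to the evolution of $\cL_c$.

\step{Step 4: Determine the sign of $\re G$.}
Let $z=c+iy$. Since $|\im\Theta|\le|\arg\kappa|$, the arguments of $A$ and $B$ both lie between $0$ and $\arg z$. Thus $\re A,\re B>0$ and $y\im A,\,y\im B\ge0$. The real and imaginary parts of $AB=z$ then give
$$\re A\re B\ge c,\qquad y^2\le y\im\sigma\cdot\re\sigma.$$
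In view of (\ref{phieq}) and (\ref{sigmabound}), we conclude that
\begin{align}\label{reG}
&\re G\le-4y\im\sigma+2(2c-q)\re\sigma,\\
\label{sigmalower}
&2\sqrt c\le\re\sigma\le C(1+|y|)^{1/2},\qquad y\im\sigma\ge\frac{y^2}{C(1+|y|)^{1/2}}.
\end{align}

We claim that
\begin{align}\label{ptwise}
\frac{2|w|^2\re G}{1-|w|^2}\le\Big(C_1(2c-q)^+-8\sqrt c\,(q-2c)^+-4y\im\sigma\Big)\ell.
\end{align}
Note that $|w|^2\le\ell\le|w|^2/(1-|w|^2)$. If $q\ge2c$, then (\ref{ptwise}) is immediate from (\ref{reG}) and (\ref{sigmalower}). Suppose $q<2c$, so that $0<2c-q\le2+M$. By (\ref{sigmalower}), there is a $y_0=y_0(M)$ such that $(2c-q)\re\sigma\le y\im\sigma$ for $|y|\ge y_0$. This gives (\ref{ptwise}) for such $y$. For $|y|\le y_0$, (\ref{sigmabound}) shows that $|w|^2\re\sigma/(1-|w|^2)\le C\ell$, and (\ref{ptwise}) follows again.

By (\ref{sigmalower}), $4y\im\sigma\ge c_1\min(1,y^2)$. We insert this and (\ref{ptwise}) into (\ref{weq}), and integrate over a time interval and over $y\in\R$. All terms are absolutely integrable by (\ref{ellbound}) and (\ref{wdecay}). Together with (\ref{cancel}), this proves (\ref{contraction}).
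\end{proof}

\begin{remark}
The contour cannot be chosen freely. For $u=\tilde u\equiv a$, one finds $G=8(z-\frac{a^2}{2})\sqrt{z+a^2}$ and $q=a^2$. In this example, $\re G\le0$ on the line $\re z=c$ precisely when $2c\le q$.
\end{remark}

\section{Asymptotics for bounded data}\label{boundedsec}
We now show that solutions forget their initial data. With $C_1$ as in Theorem \ref{contractionth}, let
$$C_2=\max(2C_1+16,M^2),\qquad\epsilon_0=\frac{1}{C_1C_2}.$$
These constants depend only on $M$. We consider two alternative hypotheses:
\begin{itemize}
\item[(H1)] $q(t)\ge0$ for all $t\in\R$.
\item[(H2)] There are $T,m>0$ such that, for all $t\in\R$,
$$\frac1T\int_t^{t+T}q^+ds\ge m,\qquad\frac1T\int_t^{t+T}q^-ds\le\epsilon_0m^2.$$
\end{itemize}

\begin{theorem}[Asymptotics for bounded data]\label{mainth1}
Suppose that {\upshape(H1)} or {\upshape(H2)} holds. Then (\ref{mkdv})-(\ref{bc}) has exactly one entire solution $U$. Moreover, there are $\gamma,\delta>0$ such that every quarter plane solution $u$ satisfies the following estimates for $t\ge1$:
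\begin{enumerate}[$(a)$]
\item Under {\upshape(H1)}, for all $j\ge0$ and $R>0$,
$$|\partial_x^j(u-U)(x,t)|\le C_{j,R}\,t^{-\gamma},\qquad0\le x\le R.$$
\item Under {\upshape(H2)}, the same holds with $e^{-\gamma t}$ in place of $t^{-\gamma}$, and
\begin{align}\label{sectorformula}
|u(x,t)-U(x,t)|+|u_x(x,t)-U_x(x,t)|\le Ce^{-\gamma t},\qquad0\le x\le\delta t.
\end{align}
\end{enumerate}
The constants depend only on $T$, $m$, and bounds for the derivatives of the data. In particular, they are independent of $u$.
\end{theorem}

\begin{proof}
In Steps 1-4 we prove the estimates with $U$ replaced by an arbitrary quarter plane solution $\tilde u$. By Theorem \ref{boundsth}, it suffices to consider large $t$. For $t\ge4$, let
$$\varepsilon(t)=\sup\{|w(z,s)|:\re z\ge2,\ t/4\le s\le t\}\le1.$$

\step{Step 1: Prove that $\varepsilon(t)$ decays.}
Assume (H2). Since $m\le M^2$, we may take $c=(m/C_2)^2\le1$. The coefficient of $\cL_c$ in (\ref{contraction}) is at most $C_1q^--8\sqrt c\,q^++C_2c$. The mean of this function over any interval of length $T$ is at most $-6m^2/C_2$. By (\ref{ellbound}), $\cL_c(1)\le C$. Gronwall's inequality and (\ref{pointwise}) give
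\begin{align}\label{epsexp}
\varepsilon(t)\le Ce^{-\gamma_0t}\qquad\text{for some }\gamma_0>0.
\end{align}

Assume (H1) instead. Let $0<\lambda\le1$ and $c=c_1\lambda^2/(4C_1)$. By (\ref{ellbound}), the interval $|y|\le\lambda$ contributes at most $C\lambda^{1/2}$ to $\cL_c$. Hence (\ref{contraction}) implies
$$\cL_c'\le2C_1c\,\cL_c-c_1\lambda^2(\cL_c-C\lambda^{1/2})\le-\tfrac12c_1\lambda^2\cL_c+C\lambda^{5/2}.$$
Thus $\cL_c(s)\le Ce^{-c_1\lambda^2(s-1)/2}+C\lambda^{1/2}$ for $s\ge1$. Choosing $\lambda=s^{-1/3}$ and using (\ref{pointwise}), we get
\begin{align}\label{epsalg}
\varepsilon(t)\le Ct^{-1/12}.
\end{align}

\step{Step 2: Estimate $g_2-\tilde g_2$.}
At $z=2$, the functions $\theta$, $\tilde\theta$, and $G$ are uniformly bounded, so $|\phi|+|G\sinh\phi|\le C|w|$. Integrating (\ref{phieq}), we find
$$\bigg|\int_{s-r}^sh(s')\,ds'\bigg|\le C\varepsilon(t),\qquad t/2\le s\le t,\quad0<r\le1.$$
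By Theorem \ref{boundsth}$(b)$, $|h'|\le C$. Hence $|h(s)|\le C\varepsilon(t)/r+Cr$, and optimizing in $r$ gives
\begin{align}\label{hbound}
|h(s)|\le C\varepsilon(t)^{1/2},\qquad t/2\le s\le t.
\end{align}

\step{Step 3: Pass to the line $\re\kappa=1$.}
Let $\kappa=1+ik$. By (\ref{Kdef}), $\Theta=O(|\kappa|^{-1})$ for large $|k|$, uniformly for $t\ge1$. Therefore
$$G=4\kappa(2\kappa^2-g_0^2)\cosh\Theta+4\kappa g_1\sinh\Theta=8\kappa^3+O(|\kappa|).$$
Since $\re\kappa^3=1-3k^2$, there is a $k_1\ge1$ such that $\re G\le-k^2$ for $|k|\ge k_1$. We integrate the first equation in (\ref{weq}) from $t/2$ to $t$. Using $|w|<1$ and (\ref{hbound}), we obtain
$$|w|\le e^{-k^2t/2}+Ck^{-2}\varepsilon(t)^{1/2},\qquad|k|\ge k_1.$$

For the remaining $k$ we use analyticity. At time $t$, the function $w$ is bounded by $1$ for $\re\kappa>0$. It is bounded by $\varepsilon(t)$ on the disk $|\kappa-3|\le1$, where $\re z\ge2$. The two-constants theorem gives an $\alpha\in(0,\frac12)$, depending only on $k_1$, such that $|w|\le\varepsilon(t)^\alpha$ for $|k|\le k_1$.

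Finally, $|f-\tilde f|\le6|w|$. This is trivial if $|w|\ge\frac12$, and otherwise it follows from $|f-\tilde f|\le2|\phi|$ and $|\phi|\le\frac83|w|$. Altogether,
\begin{align}\label{linebound}
\int_\R|f(1+ik,t)-\tilde f(1+ik,t)|^2dk\le C\big(e^{-t}+\varepsilon(t)^{2\alpha}\big).
\end{align}

\step{Step 4: Return to the solutions.}
Theorem \ref{boundsth}$(c)$, Lemma \ref{stabilitylemma}, and (\ref{linebound}) give
$$\|u(\cdot,t)-\tilde u(\cdot,t)\|^2_{L^2(0,L)}\le e^{CL}\big(e^{-t}+\varepsilon(t)^{2\alpha}\big),\qquad1\le L\le t.$$
For fixed $L$, we insert (\ref{epsexp}) or (\ref{epsalg}) and interpolate with Theorem \ref{boundsth}$(b)$. This gives the estimates on $[0,R]$. Under (H2), we may also take $L=\delta t$ with $\delta$ so small that the right-hand side still decays exponentially. By Theorem \ref{boundsth}$(c)$, $\|u-\tilde u\|^2_{H^2(0,L)}\le CL$. Interpolation now gives (\ref{sectorformula}) with $\tilde u$ in place of $U$.

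\step{Step 5: Construct $U$.}
The hypotheses and all constants are invariant under time translation of the data. Multiply the data by a cutoff that vanishes near $t=-n-1$ and equals $1$ for $t\ge-n$, and apply Theorem \ref{existenceth} with zero initial data at $t=-n-1$. This yields a solution $u^n$ of (\ref{mkdv})-(\ref{bc}) on $(-n,\infty)$. By Theorem \ref{boundsth}$(b)$, a subsequence converges locally uniformly with all derivatives. The limit $U$ is an entire solution, and we may take $\tilde u=U$ above.

If $\tilde U$ is another entire solution, we apply Step 4 to $U$ and $\tilde U$ with initial time $-n$. Letting $n\to\infty$ gives $U=\tilde U$.
\end{proof}

\section{Asymptotics for periodic data}\label{periodicsec}
In this section we specialize Theorem \ref{mainth1} to recurrent data. The mean of a periodic function of $t$ is denoted by $\langle\cdot\rangle$.

\begin{theorem}[Eventual periodicity]\label{mainth2}
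Let $g_0$ and $g_1$ be smooth functions of period $T$ with $|g_1|\le g_0^2$.
\begin{enumerate}[$(a)$]
\item The problem (\ref{mkdv})-(\ref{bc}) has exactly one time-periodic solution $U$, and $T$ is a period of $U$. For every quarter plane solution $u$, the difference $u-U$ and its derivatives tend to $0$ as $t\to\infty$, locally uniformly in $x\ge0$.
\item If $|g_1|\not\equiv g_0^2$, then (\ref{introformula}) holds uniformly over all quarter plane solutions.
\item If in addition $\langle g_0g_1\rangle\ge0$, then $U$ radiates. More precisely, the mean flux $\mathcal{F}=\langle3g_0^4+g_1^2-2g_0U_{xx}(0,\cdot)\rangle$ satisfies
$$\mathcal{F}\ge3\langle g_0^2\rangle^2>0,\qquad\lim_{L\to\infty}\frac1L\int_0^L\langle U^4+U_x^2\rangle\,dx=\frac{\mathcal{F}}{3},$$
and every solution given by Theorem \ref{existenceth} obeys $\|u(\cdot,t)\|^2_{L^2}=\mathcal{F}t+O(1)$.
\end{enumerate}
All three parts apply when $g_1=0$ and $g_0$ is any smooth nonzero periodic function.
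\end{theorem}

\begin{proof}
Hypothesis (H1) holds, and $U(x,t+T)$ is an entire solution whenever $U(x,t)$ is. So $(a)$ follows from Theorem \ref{mainth1}. In case $(b)$, (H2) holds with $m=\langle q\rangle$.

For $(c)$, we use the conservation law
\begin{align}\label{mass}
(u^2)_t+\big(3u^4+3u_x^2-(u^2)_{xx}\big)_x=0,
\end{align}
whose flux at $x=0$ is $3g_0^4+g_1^2-2g_0g_2$. Together with $(b)$, it gives the formula for $\|u\|_{L^2}^2$. Let $y(x)=\langle U(x,\cdot)^2\rangle$. Averaging (\ref{mass}) over a period gives
\begin{align}\label{yeq}
y''=3\langle U^4+U_x^2\rangle-\mathcal{F}\ge3y^2-\mathcal{F}.
\end{align}
If $y>0$, $y'\ge0$, and $3y^2>\mathcal{F}$ at some point, then (\ref{yeq}) forces $y$ to blow up at a finite $x$, which is impossible. Since $y(0)=\langle g_0^2\rangle>0$ and $y'(0)=2\langle g_0g_1\rangle\ge0$, we conclude first that $\mathcal{F}\ge3y(0)^2$, and then that $3y^2\le\mathcal{F}$ for all $x$. As $y$ is bounded and $y''\ge-\mathcal{F}$, Taylor's formula shows that $y'$ is bounded. Integrating (\ref{yeq}) over $(0,L)$ gives the stated limit.
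\end{proof}

\begin{remark}
The conclusions of $(a)$ and $(b)$ also hold if $\langle q^-\rangle<\epsilon_0\langle q^+\rangle^2$, because (H2) is then satisfied. They therefore hold on a $C^1$-open set of $T$-periodic data containing every pair $(g_0,0)$ with $g_0\not\equiv0$.
\end{remark}

\begin{corollary}\label{apcor}
Suppose $g=(g_0,g_1)$ satisfies {\upshape(H1)} or {\upshape(H2)}, and let $U$ be its entire solution.
\begin{enumerate}[$(a)$]
\item If $g$ is almost periodic, then $U$ and its derivatives are almost periodic in $t$, with frequency module contained in that of $g$.
\item Let $\hat g$ be smooth data with bounded derivatives such that $\hat g(t)-g(t)\to0$ as $t\to\infty$, and let $u$ be a quarter plane solution with data $\hat g$. Then $u-U$ and its derivatives tend to $0$ as $t\to\infty$, locally uniformly in $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every locally uniform limit $g^*$ of translates of $g$ satisfies the same hypothesis as $g$, and so has a unique entire solution $U^*$. By Theorem \ref{boundsth}$(b)$ and uniqueness, the map $g^*\mapsto U^*(\cdot,0)\in C^\infty([0,\infty))$ is continuous. If $g$ is almost periodic, $U(\cdot,t)$ is thus a continuous function of the point $g(\cdot+t)$ of the compact hull of $g$. This proves $(a)$.

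For $(b)$, let $t_n\to\infty$. Along a subsequence, the translates of $g$ and $\hat g$ by $t_n$ converge to the same $g^*$. By Theorem \ref{boundsth}$(b)$, the translates of $u$ and $U$ converge along a further subsequence, with all derivatives, to entire solutions with data $g^*$. Both limits equal $U^*$.
\end{proof}

Part $(a)$ requires no Diophantine condition. Part $(b)$ shows that $g_2$ is asymptotically periodic if the data approach a periodic pair with $q\ge0$. The choice $g=0$ shows that $g_2\to0$ whenever the data tend to $0$, with no sign condition.

\section{Concluding remarks}
The unknown boundary value is the usual obstacle to unconditional asymptotics on the half-line. In the variable $\theta$, it enters the time evolution only as an additive constant, and Cauchy's theorem removes it from the comparison of two solutions. What remains is the coefficient $G$, whose real part is controlled on vertical lines in the $\kappa^2$-plane by the Schwarz-Pick lemma. Neither fact depends on the size of the solution or on its spectrum. This is why large wave trains can be handled without first identifying them.

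\appendix
\section{Existence of solutions}
We prove Theorem \ref{existenceth}. Norms without subscripts are those of $L^2(0,\infty)$. Uniqueness follows from the $L^2$ energy estimate for the difference of two solutions.

\step{Local existence.}
By Borel's lemma, there is a $\chi\in C^\infty(\R;H^\infty)$ with $\partial_t^n\chi(\cdot,0)=u^{[n]}$ for all $n$. By compatibility, we can add a term that is flat at $t=0$ so that $\chi$ satisfies (\ref{bc}). The function $F=\chi_{xxx}-6\chi^2\chi_x-\chi_t$ is flat at $t=0$; we replace it by $0$ for $t<0$. For $0<\epsilon\le1$, write $u=v+\chi$ and consider
\begin{align}\label{regularized}
v_t=\mathcal{A}v-2(u^3-\chi^3)_x+F,\qquad\mathcal{A}=\partial_x^3-\epsilon\partial_x^4,
\end{align}
with $v=v_x=0$ at $x=0$ and $v=0$ for $t\le0$. The clamped operator $\partial_x^4$ is self-adjoint and nonnegative, and the remaining terms define a smooth map $\R\times(H^3\cap H^2_0)\to L^2$. So (\ref{regularized}) has a solution that is smooth in $t$ and persists as long as $\|v\|_{H^3}$ is bounded \cite[Theorems 3.3.3, 3.3.4 and Corollary 3.4.6]{H}. By elliptic regularity, it is smooth with values in $H^\infty$.

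The following estimates are uniform for $0\le\epsilon\le1$ and bounded $t$. If $V(0)=V_x(0)=0$, integration by parts gives
\begin{align}\label{Aest}
(\mathcal{A}V,V)\le0,\qquad\|V_{xxx}\|_{H^s}\le\|\mathcal{A}V\|_{H^s},\qquad s=0,1,2,\dots
\end{align}
For $n\ge1$, the function $v_n=\partial_t^nv$ satisfies homogeneous boundary conditions and
\begin{align}\label{vneq}
\partial_tv_n=\mathcal{A}v_n-6(u^2v_n)_x+F_n.
\end{align}
Here $F_n$ is a linear combination of known functions, of $(u^2\partial_t^n\chi)_x$, and of terms $(\partial_t^au\,\partial_t^bu\,\partial_t^cu)_x$ with $a+b+c=n$ and $a,b,c<n$.

Let $\mathcal{E}=1+\|v\|^2+\|v_1\|^2$. By (\ref{regularized})-(\ref{vneq}) and the inequality $\|u^2u_x\|\le C\|u\|^{7/3}\|u\|_{H^3}^{2/3}$,
$$\mathcal{E}'\le C(1+\|u\|_{W^{1,\infty}})^2\mathcal{E},\qquad\|u\|_{H^3}\le C\mathcal{E}^{7/2}.$$
So $\mathcal{E}$ and $\|v\|_{H^3}$ are bounded on a time interval independent of $\epsilon$, and also on any bounded interval on which $\|u\|_{W^{1,\infty}}$ is bounded.

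Suppose inductively that $n\ge2$, that $v,v_1,\dots,v_{n-2}$ are bounded in $H^3$, and that $v_{n-1}$ is bounded in $L^2$. Then $F_{n-1}$ is bounded in $L^2$, and (\ref{Aest})-(\ref{vneq}) give $\|v_{n-1}\|_{H^3}\le C(1+\|v_n\|)$. Moreover $\|F_n\|\le C(1+\|v_{n-1}\|_{H^3})$; for $n=2$ this uses $\|u_t\|_{H^1}^2\le C\|u_t\|\|u_t\|_{H^2}$. Gronwall's inequality bounds $v_n$ in $L^2$, and hence $v_{n-1}$ in $H^3$. Using (\ref{Aest}) repeatedly, we then bound every $v_n$ in every $H^s$. A subsequence converges as $\epsilon\to0$ to a local solution.

\step{Global existence.}
Suppose the solution exists on $[0,T^*)$ with $T^*<\infty$. The inequalities (\ref{YX1}) hold on this interval, so $\int_0^{T^*}g_2^2\,dt<\infty$. By (\ref{fluxbound}) and (\ref{mass}),
$$\frac{d}{dt}\int_0^\infty(u^2+H)\,dx\le C(1+g_2^2).$$
Thus $u$ is bounded in $H^2$, and hence in $W^{1,\infty}$. The estimates above, with $\epsilon=0$, bound all time derivatives of $u$ in all $H^s$. So $u$ extends smoothly to $t=T^*$, where it provides compatible initial data. Local existence continues it past $T^*$. \qed

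\end{document}
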